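\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\G}{{\mathcal G}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Apartments in Grassmannians of non-spherical buildings]{Metric characterization of apartments in Grassmannians of non-spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a building of type $(W,S)$ and let $\Gamma_J(\Delta)$ be the Grassmann graph on its simplices of type $J\subset S$. We prove that, for every irreducible Euclidean building and every non-empty $J$, the apartments of the Grassmannian are precisely the images of isometric embeddings of the thin graph $\Gamma_J(W)$. The same holds for hyperbolic buildings with compact chambers, and more generally whenever the nerve of $W$ is a pseudomanifold, provided that $S\setminus J$ is spherical (Theorem 3). It fails for a hyperbolic building with non-compact chambers. Our second result (Theorem 4) shows that, with the Weyl distance in place of the graph distance, the characterization holds for all Grassmannians of all irreducible non-spherical buildings.
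\end{abstract}

\maketitle

\section{Introduction}

A {\it building} of type $(W,S)$ can be viewed as a set $\Delta$ of {\it chambers} with a {\it Weyl distance} $\delta:\Delta\times\Delta\to W$ \cite{AB}. The Coxeter group $W$ is itself a building, with $\delta(u,v)=u^{-1}v$. We always use the complete system of apartments, and these can be recognized from distances (see \cite[p.~90]{Brown}).

\begin{theorem}
A set of chambers is an apartment if and only if it is the image of an isometry $W\to\Delta$, that is, of a map preserving $\delta$.
\end{theorem}

Fix a non-empty set $J\subset S$ and put $K=S\setminus J$. The {\it Grassmannian} $\G_J(\Delta)$ is the set of residues of type $K$, or equivalently of simplices of type $J$ \cite{Pasini}. Its elements will be called {\it points}. Two distinct points are {\it adjacent} if they contain adjacent chambers, and this defines the {\it Grassmann graph} $\Gamma_J(\Delta)$. The points meeting an apartment of $\Delta$ form an {\it apartment of the Grassmannian}. Every such apartment is an isometric copy of the {\it thin} graph $\Gamma_J(W)$.

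Characterizations of apartments in terms of points and lines were given in \cite{CS,CKS,Kasikova}. Pankov \cite{P1} asked for metric characterizations in the spirit of Theorem 1. He showed that, for $1<k<n-1$, the isometric copies of the Johnson graph $J(n,k)$ in the Grassmann graph of $k$-subspaces of an $n$-space are all apartments only when $n=2k$. Dual polar spaces, half-spin Grassmannians and the other polar Grassmannians were studied in \cite{P2,P3,KP}. These metric results concern classical spherical buildings and use their specific geometry.

Here we consider Pankov's question for non-spherical buildings. We show that {\it in an irreducible Euclidean building every isometric copy of $\Gamma_J(W)$ is an apartment, whatever $J$ is}. There are no exceptional types, and the building need not be thick, locally finite or Moufang. This is a case of Theorem 3, which also covers hyperbolic buildings with compact chambers. The corresponding statement for the CAT(0) metric of a Euclidean building is classical \cite[Theorem 11.53]{AB}, but the graph distance does not determine that metric.

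The proof associates a top-dimensional cycle to an embedding, as in the theory of quasiflats \cite{KL,BKS,Huang}. This technique controls the image only up to bounded distance. The exact statement comes from a surjectivity theorem for distance non-increasing maps of $\Gamma_J(W)$ (Proposition 1). We deduce it from an inequality of Winter \cite{Winter} for convex polytopes, which rests on a theorem of Izmestiev \cite{Izmestiev}.

Some hypothesis on $W$ is needed (Example 3), and we do not determine all pairs $(W,J)$ for which the graph distance suffices. For the Weyl distance between points, which is the direct analogue of the distance in Theorem 1, the answer is complete in irreducible non-spherical type: every copy of $\G_J(W)$ is an apartment (Theorem 4). In Pankov's setting the Weyl distance and the graph distance determine each other. Thus his examples have no analogue for the Weyl distance when $W$ is infinite and irreducible.

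\section{Grassmannians of buildings}

The set $S$ is assumed to be finite. For $T\subset S$ we write $W_T$ for the subgroup generated by $T$, and $T$ is {\it spherical} if $W_T$ is finite. An element $w$ is {\it $T$-reduced} if it is the shortest element of $W_Tw$. A map $F:W\to\Delta$ is an isometry if and only if $\delta(F(w),F(ws))=s$ for all $w\in W$ and $s\in S$.

We denote by $[c]$ the point containing a chamber $c$, and by $d$ the distance in a Grassmann graph. The group $W$ acts transitively on $\G_J(W)=W/W_K$. If $K$ is spherical, then $\Gamma_J(W)$ is locally finite. The next two facts are standard \cite[Chapters 2 and 5]{AB}.

\begin{fact}
For every chamber $c$, the retraction $\rho_c:\Delta\to W$, $\rho_c(e)=\delta(c,e)$, maps residues onto residues of the same type and does not increase the gallery distance. The induced map $\G_J(\Delta)\to\G_J(W)$ does not increase $d$ and preserves distances from $[c]$.
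\end{fact}

In particular, every isometry $W\to\Delta$ induces an isometric embedding of $\Gamma_J(W)$ in $\Gamma_J(\Delta)$.

\begin{fact}
Let $x,y$ be residues of types $T,T'$.
\begin{enumerate}
\item For a chamber $e$ there is a unique chamber $p=\proj_xe$ in $x$ such that $\delta(p,e)$ is $T$-reduced. We have $\delta(b,e)=\delta(b,p)\delta(p,e)$ for all $b\in x$.
\item The set $\delta(x,y)$ is a double coset $W_TwW_{T'}$. Let $w$ be its shortest element and let $I=T\cap wT'w^{-1}$. Then $W_T\cap wW_{T'}w^{-1}=W_I$, and $\proj_xy$ is a residue of type $I$. It consists of the chambers of $x$ nearest to $y$, which are those at Weyl distance $w$ from a chamber of $y$.
\item If $v$ is $T$-reduced and $s\in S$, then $vs$ is $T$-reduced or belongs to $W_Tv$.
\end{enumerate}
\end{fact}

The double coset $\delta(x,y)$ is called the {\it Weyl distance} between $x$ and $y$. Two points are adjacent if and only if their Weyl distance is $W_KsW_K$ for some $s\in J$.

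We will also need some convex geometry. Let $P$ be a convex polytope, full-dimensional in a Euclidean space, and let $N_v$ be its outer normal cone at a vertex $v$. The {\it Wachspress coordinates} $\omega_v(u)$ of an interior point $u$ are the positive numbers with sum $1$ proportional to
$$I^P_v(u)=\int_{N_v}e^{-\langle y,v-u\rangle}\,dy .$$
Equivalently, they are proportional to the volumes of the cones over the facets of the polar of $P-u$. They satisfy $\sum\omega_v(u)v=u$; see \cite{Warren} and \cite[Section 3]{Winter}.

\begin{fact}
The functions $\omega_v$ extend continuously to $P$. On a face $Q$, the extension is the Wachspress coordinate of $Q$ if $v\in Q$, and is zero otherwise.
\end{fact}

We recall the reason. Triangulate the normal fan without adding rays. A maximal cone spanned by unit facet normals $n_i$ contributes $|\det(n_i)|/\prod h_i(u)$ to the integral, where $h_i(u)$ is the distance from $u$ to the $i$-th facet hyperplane. Let $u$ tend to a relative interior point $u_0$ of $Q$. Then $h_i(u)\to0$ exactly when $n_i$ lies in the normal cone $N_Q$. So the leading terms come from the cones which contain a maximal cone $\tau$ of the triangulation of $N_Q$. For fixed $\tau$ and $v\in Q$, those contained in $N_v$ project to a triangulation of the normal cone of $Q$ at $v$. Hence $I^P_v(u)=m(u)(I^Q_v(u_0)+o(1))$, where $m(u)$ does not depend on $v$ and $I^Q_v=0$ for $v\notin Q$.

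\begin{theorem}[M. Winter {\cite[Theorem 3.2]{Winter}}]
Let $u$ be an interior point of $P$ and put $\omega_v=\omega_v(u)$. Suppose that points $q_v$ of a Euclidean space satisfy $|q_v-q_{v'}|\le|v-v'|$ for all edges $vv'$ of $P$. Then
$$\sum_{v,v'}\omega_v\omega_{v'}|q_v-q_{v'}|^2\le\sum_{v,v'}\omega_v\omega_{v'}|v-v'|^2 .$$
Equality holds only if $v\mapsto q_v$ is the restriction of an affine map and preserves the lengths of all edges.
\end{theorem}

Winter assumes that $\dim P\ge2$. For a segment the statement is obvious.

\section{Isometric embeddings of thin Grassmann graphs}

We say that $(W,S)$ is of {\it pseudomanifold type} if there is a number $n\ge1$ such that:
\begin{enumerate}
\item[(P1)] every maximal spherical subset of $S$ has $n$ elements;
\item[(P2)] every spherical subset with $n-1$ elements lies in exactly two maximal ones;
\item[(P3)] any two maximal spherical subsets are joined by a sequence of such subsets in which consecutive terms have $n-1$ common elements.
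\end{enumerate}
In other words, the nerve of $(W,S)$ is a gallery connected pseudomanifold; compare \cite[Chapter 13]{Davis2}.

\begin{exmp}
Suppose that $W$ is generated by the reflections in the facets of a compact Coxeter polytope in Euclidean or hyperbolic $n$-space. The nerve is the boundary of the dual polytope, so (P1)--(P3) hold. The corresponding buildings are the Euclidean buildings and the hyperbolic buildings with compact chambers, including all Fuchsian buildings. If the polytope is a simplex, then every proper subset of $S$ is spherical.
\end{exmp}

\begin{theorem}
Let $\Delta$ be a building of pseudomanifold type and suppose that $K=S\setminus J$ is spherical. A subset of $\G_J(\Delta)$ is an apartment if and only if it is the image of an isometric embedding of $\Gamma_J(W)$ in $\Gamma_J(\Delta)$.
\end{theorem}

\begin{cor}
Let $\Delta$ be an irreducible Euclidean building, or a hyperbolic building whose chambers are compact simplices. In every Grassmannian of $\Delta$, the apartments are precisely the isometric copies of the thin Grassmann graph.
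\end{cor}

\begin{exmp}
Let $F$ be a complete discretely valued field with valuation ring ${\mathcal O}$ and uniformizer $z$. The lattices of a fixed covolume in $F^n$, $n\ge2$, form a Grassmannian of a building of type $\widetilde{\textsf A}_{n-1}$. Here $d(L,L')$ is the length of the module $L/(L\cap L')$. The thin graph is the root lattice $\Lambda=\{a\in{\mathbb Z}^n:\sum a_i=0\}$ with the distance $\frac12\sum|a_i-b_i|$. So Corollary 1 becomes a statement on simultaneous diagonalization. If lattices $L_a$, $a\in\Lambda$, satisfy
$$\operatorname{length}\bigl(L_a/(L_a\cap L_b)\bigr)=\tfrac12\textstyle\sum_i|a_i-b_i|\qquad\mbox{for all }a,b\in\Lambda,$$
then, for some base $e_1,\dots,e_n$ of $F^n$, they are exactly the lattices $\bigoplus_i{\mathcal O}z^{a_i}e_i$, $a\in\Lambda$. Note that the thin graph is a union of Johnson graphs $J(n,k)$, which separately do have non-standard isometric embeddings \cite{P1}.
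\end{exmp}

The next example shows that compactness cannot be omitted from Corollary 1.

\begin{exmp}
Let $S=\{s_0,s_1,s_2,s_3\}$ have the linear diagram with labels $4,4,3$, and let $J=\{s_0\}$. Then $K$ is spherical, and $W$ is the reflection group of a tetrahedron in ${\mathbb H}^3$ with one ideal vertex. The $48$ chambers of a point form a regular ideal octahedron with right dihedral angles. Thus $\Gamma_J(W)$ is the dual graph of the tiling of ${\mathbb H}^3$ by such octahedra, and $d$ counts the planes of the tiling which separate two tiles.

Colour the faces of one octahedron with two colours so that neighbouring faces differ, and extend the colouring by reflections in the faces. Every plane receives one colour, and distinct planes of the same colour are disjoint. Each colour therefore defines a countable dual tree, and $\Gamma_J(W)$ embeds isometrically in the Cartesian product of these two trees.

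Let $k$ be an infinite field and put $T=\{s_0,s_1,s_2\}$. Take a split Kac--Moody group over $k$ with Weyl group $W$ whose Cartan matrix restricts to $C_2^{(1)}$ on $T$ \cite{Tits}, and let $\Delta$ be its positive building. A residue $R$ of type $T$ is the Bruhat--Tits building of ${\rm Sp}_4(k((z)))$. Since $s_0$ is not conjugate to another generator, $d([c],[e])$ is the number of letters $s_0$ in a reduced word for $\delta(c,e)$. Hence $\Gamma_J(R)$ is an isometric subgraph of $\Gamma_J(\Delta)$. Its vertices are the self-dual lattices of a $4$-dimensional symplectic space, with $d(L,L')=\dim_kL/(L\cap L')$.

Write the symplectic space as an orthogonal sum of two planes. The self-dual lattices in one plane are the vertices of one parity in a tree of infinite valency, and $\dim_kL/(L\cap L')$ is half of the distance in this tree. So they contain an isometric copy of every countable tree. The map $(L_1,L_2)\mapsto L_1\oplus L_2$ now gives an isometric embedding of $\Gamma_J(W)$ in $\Gamma_J(\Delta)$.

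All Weyl distances in its image lie in $W_KW_TW_K$. This set is not $W$, since $W_K$ is finite, $W_T$ has polynomial growth and $W$ has exponential growth. Therefore the image is not an apartment.
\end{exmp}

\section{Proof of Theorem 3}

One implication follows from Fact 1. For the other, let $f$ be an isometric embedding of $\Gamma_J(W)$ in $\Gamma_J(\Delta)$. We proceed in five steps.

\medskip
{\bf 1.} We first construct a cycle. Let $|\Delta|$ be the Davis realization of $\Delta$, whose simplices are the chains of spherical residues. It is an $n$-dimensional CAT(0) complex with finitely many shapes of cells \cite{Davis1}. It is quasi-isometric to $\Delta$ with the gallery distance and, as $K$ is spherical, to $\Gamma_J(\Delta)$. Put $D=|W|$. Chains have coefficients in ${\mathbb F}_2$. Infinite chains are allowed, provided that every bounded set meets only finitely many of their simplices.

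An $n$-simplex has the form $\{c\}\subset R_1\subset\dots\subset R_n$. The face obtained by omitting any $R_i$ lies in exactly two $n$-simplices; for $i=n$ this is (P2). By (P3), the coefficient of our simplex in an $n$-cycle depends only on $c$. We therefore identify an $n$-cycle with a set of chambers. The faces omitting $\{c\}$ show that {\it this set meets every panel in a finite even number of chambers}. In particular, the $n$-cycles of $D$ are $\emptyset$ and $W$.

Call a map $g:\G_J(W)\to\G_J(\Delta)$ {\it admissible} if it does not increase $d$ and the preimages of bounded sets are finite. A chain map or a continuous map from $D$ to $|\Delta|$ {\it follows} $g$ if, for some constant $C$, it carries the closed star of every chamber $w$ into the $C$-neighbourhood of $g([w])$. Balls in $|\Delta|$ are contractible. So induction on skeleta produces maps of both kinds following $g$, and any two chain maps following $g$ are related by a chain homotopy with the same kind of bound. There are no $(n+1)$-simplices. Hence the image $Z(g)$ of the cycle $W$ does not depend on the chain map.

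If $\Delta=W$, then $Z(g)=W$ means that a continuous map following $g$, which is necessarily proper, has odd degree.

\begin{lemma}
The set $Z(f)$ is non-empty. For every $c\in Z(f)$ the map $\rho_cf$ is admissible and $Z(\rho_cf)=W$.
\end{lemma}

\begin{proof}
Let $f_\#$ be a chain map following $f$, and let $Y$ be the union of the supports of the images of all simplices. Every vertex of $Y$ is within a bounded distance of some $f(x)$; send it to a chamber of $x$. Since $f$ is isometric, neighbouring vertices go to chambers at a bounded distance from each other. As above, this assignment extends to a chain map $h$ from $Y$ to $D$ such that $hf_\#$ follows the identity. Thus $h(Z(f))=W$, and $Z(f)\ne\emptyset$.

The map $\rho_cf$ is admissible by Fact 1. The retraction induces a simplicial map $|\Delta|\to D$, which takes the cycle $Z(f)$ to $Z(\rho_cf)$. The only chamber sent to $1$ is $c$. So $c\in Z(f)$ implies that $Z(\rho_cf)\ne\emptyset$.
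\end{proof}

{\bf 2.} Next we realize $\Gamma_J(W)$ as the $1$-skeleton of a complex of polytopes. Let $V$ be the geometric representation of $W$, with unit simple roots $\alpha_s$ and invariant form $B$, and let $V_T$ be the span of the $\alpha_t$, $t\in T$. For $0\le\varepsilon\le1$, extend $B$ to a symmetric form on $V\oplus{\mathbb R}\lambda$ by
$$B(\lambda,\lambda)=0,\qquad B(\lambda,\alpha_s)=\begin{cases}1/2,&s\in J,\\ \varepsilon/2,&s\in K.\end{cases}$$
Then $W$ acts on this space by the usual reflections. The vector $\lambda-w\lambda$ is a non-negative combination of simple roots, and it belongs to $V_T$ if and only if $w\lambda\in W_T\lambda$. Consequently, for spherical $T$, the polytope $P_T=\conv(W_T\lambda)$ is a face of $\conv(W\lambda)$. Its faces are the $W_T$-translates of the polytopes $P_{T'}$ with $T'\subset T$.

Thus the polytopes $wP_T$ form a polyhedral complex $X_\varepsilon$. The form $B$ makes each cell Euclidean, and we give $X_\varepsilon$ the resulting path metric. The {\it centre} $o_T$ of $P_T$ is the fixed point of $W_T$ in $\lambda+V_T$. It lies in the relative interior of $P_T$ and is equidistant from the vertices; this distance is the {\it radius} of the cell. A proper face of a cell has a strictly smaller radius.

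For $\varepsilon>0$, the complex $X_\varepsilon$ is the Davis complex with Moussong's metric. Its vertices are the chambers of $W$, its barycentric subdivision is $D$, and it is CAT(0) \cite[Chapter 12]{Davis2}. For $\varepsilon=0$ the stabilizer of $\lambda$ is $W_K$, and the $1$-skeleton of $X:=X_0$ is $\Gamma_J(W)$ with edges of length $1$. The complex $X$ is locally finite and has finitely many shapes of cells. Hence it is a proper geodesic space \cite[Chapter I.7]{BH}. We denote its metric by $d_X$.

Let $\kappa:X_\varepsilon\to X$ send the centre of every cell $wP_T$ to the centre of the corresponding cell of $X$, and extend it affinely over the simplices of $D$. It takes a chamber $w$ to the point $[w]$.

\begin{lemma}
The map $\kappa$ does not increase distances.
\end{lemma}

\begin{proof}
Consider the simplex given by a chain $\emptyset=T_0\subset T_1\subset\dots\subset T_n$. Apply the Gram--Schmidt process to the simple roots of $T_n$ in the order given by the chain, obtaining $e_1,\dots,e_n$. Then
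$$o_{T_{i-1}}-o_{T_i}=B(\lambda,e_i)\,e_i .$$
Each $e_i$ is a non-negative combination of simple roots. So $B(\lambda,e_i)$ is a non-negative, non-decreasing function of $\varepsilon$. On our simplex, the linear part of $\kappa$ is therefore diagonal in the base $(e_i)$, with entries in $[0,1]$.
\end{proof}

Let $R$ be the largest radius of a cell of $X$. A cell of radius $R$ is a maximal cell.

\begin{lemma}
Let $P_0$ be a cell of $X$ of radius $R$, with centre $o$. Then $d_X(o,v)\ge R$ for every vertex $v$ of $X$, and equality holds only if $v\in P_0$.
\end{lemma}

\begin{proof}
For $u\in X$, let $\psi(u)$ be the Euclidean distance from $u$ to a nearest vertex of a cell containing $u$. We check that this does not depend on the cell. Suppose that $u\in P_{T'}\subset P_T$. Applying an element of $W_{T'}$, we may assume that $B(u,\alpha_t)\ge0$ for $t\in T'$. The same inequality holds for $t\notin T'$, because $\lambda-u$ is a non-negative combination of the simple roots of $T'$. So $u$ and $\lambda$ lie in the same closed Weyl chamber of $W_T$, and $\lambda$ is a nearest vertex in both cells.

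The function $\psi$ is $1$-Lipschitz and vanishes at the vertices. The relative interior of $P_0$ is open in $X$. Let $u$ be the first point of the boundary of $P_0$ on a geodesic from $o$ to $v$, and let $v'$ be a vertex of $P_0$ nearest to $u$. Then
$$d_X(o,v)=|o-u|+d_X(u,v)\ge|o-u|+\psi(u)=|o-u|+|u-v'|\ge R .$$
In the case of equality, $u$ is a boundary point on the segment $[o,v']$. Hence $u=v'$ and $d_X(u,v)=0$.
\end{proof}

{\bf 3.} We will use Theorem 2 in the following form.

\begin{lemma}
Let $P$ be a cell of $X$ and let $u$ be a point of its relative interior. Suppose that vectors $q_x\in{\mathbb R}^n$, indexed by the vertices of $P$, satisfy
$$|q_x|\ge R,\qquad |q_x-q_y|\le1\ \mbox{ for all edges }xy,\qquad\sum_x\omega_x(u)\frac{q_x}{|q_x|}=0 .$$
Then $P$ has radius $R$, and the $q_x$ are distinct vectors of length $R$.
\end{lemma}

\begin{proof}
Clearly, $P$ is not a single vertex. Take the centre of $P$ as the origin, let $R_P$ be the radius, and put $\hat q_x=Rq_x/|q_x|$. We have
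\begin{equation}\label{radial}
|q_x-q_y|^2=(|q_x|-|q_y|)^2+\frac{|q_x||q_y|}{R^2}\,|\hat q_x-\hat q_y|^2 .
\end{equation}
So $|\hat q_x-\hat q_y|\le1$ on edges. Theorem 2 compares the variances of the two configurations and gives
$$R^2=\sum_x\omega_x(u)|\hat q_x|^2\le\sum_x\omega_x(u)|x-u|^2=R_P^2-|u|^2\le R^2 .$$
Hence $R_P=R$, $u=0$, and equality holds in Theorem 2. Thus $|\hat q_x-\hat q_y|=1$ on edges, and \eqref{radial} forces $|q_x|=R$. Moreover, $q_x=Mx$ for an affine map $M$, and $M$ is linear because both weighted means are zero.

The quadratic form $|Mp|^2-|p|^2$ vanishes at the vertices and on the edge vectors of $P$, and so on all edges. If a polynomial of degree at most two vanishes on the boundary of a polytope of dimension at least two, then it vanishes on the polytope, since there are at least three facets. By induction on faces, our form vanishes on $P$. Therefore $M$ is an isometry on the span of $P$, and the $q_x$ are distinct.
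\end{proof}

{\bf 4.} The main step is the following.

\begin{prop}
Every admissible map $g:\G_J(W)\to\G_J(W)$ with $Z(g)=W$ is surjective.
\end{prop}

\begin{proof}
Among the cells of $X$ of radius $R$, choose a cell $P_0$ with the smallest number of vertices. We can write $P_0=P_T$ and, since $P_0$ is maximal, enlarge $T$ so that $|T|=n$. It suffices to show that all vertices of $P_0$ belong to the image of $g$. Indeed, this can then be applied to $wg$ for every $w\in W$.

Fix $\varepsilon\in(0,1]$. The centre $o_\varepsilon$ of $P_T$ in $X_\varepsilon$ is an interior point of an $n$-cell, so its tangent cone is $V_T={\mathbb R}^n$. Let $\log:X_\varepsilon\to{\mathbb R}^n$ send $a$ to the initial direction of the geodesic from $o_\varepsilon$ to $a$, multiplied by the length of this geodesic. As $X_\varepsilon$ is CAT(0), this map does not increase distances. It is an isometry near $o_\varepsilon$, and $\log^{-1}(0)=\{o_\varepsilon\}$.

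Choose once and for all a chamber $\tilde y$ in each point $y$, and put $q^\varepsilon_x=\log\widetilde{g(x)}$. Let $o$ be the centre of $P_0$ in $X$. By Lemmas 2 and 3,
\begin{equation}\label{norm}
|q_x^\varepsilon|\ge d_X(o,g(x))\ge R .
\end{equation}
If $m$ is the maximal length of an element of $W_K$, then
\begin{equation}\label{edge}
|q_x^\varepsilon-q_y^\varepsilon|\le1+2m\varepsilon\qquad\mbox{for adjacent }x,y .
\end{equation}

By Fact 3, the Wachspress coordinates of the cells fit together to give continuous functions $\omega_x$ on $X$. Define
$$H:X_\varepsilon\to{\mathbb R}^n,\qquad H(a)=\sum_x\omega_x(\kappa(a))\,\frac{q_x^\varepsilon}{|q_x^\varepsilon|}.$$
We claim that $H$ has a zero. Let $G:D\to D$ be a continuous map following $g$. The vector $\log G(a)$ is within a bounded distance of every $q_x^\varepsilon$ occurring in $H(a)$, and its length tends to infinity as $a$ leaves compact sets. Hence
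$$\langle H(a),\log G(a)\rangle>0$$
outside a compact set. Let $N$ be a finite union of $n$-cells containing this set in its interior, regarded as an $n$-chain. Since $G$ has odd degree, $\log\circ\,G$ takes $\partial N$ to the non-zero class of $\widetilde H_{n-1}({\mathbb R}^n\setminus\{0\};{\mathbb F}_2)$. By the linear homotopy, so does $H$. Therefore $H$ vanishes at some $a_\varepsilon\in N$.

Let $Q_\varepsilon$ be the smallest cell of $X$ containing $u_\varepsilon=\kappa(a_\varepsilon)$. By \eqref{edge}, the mutual distances of the vectors $q_x^\varepsilon$, for vertices $x$ of $Q_\varepsilon$, are bounded by a constant $C$ independent of $\varepsilon$. A positive combination of these vectors is zero, so their lengths are at most $C$. By \eqref{norm} and the admissibility of $g$, there are only finitely many possibilities for $Q_\varepsilon$.

Thus, along some sequence $\varepsilon\to0$, the cell $Q_\varepsilon$ is constant, $u_\varepsilon\to u$, and $q_x^\varepsilon\to q_x$ for all vertices $x$ of this cell. Let $P$ be the face containing $u$ in its relative interior. By \eqref{norm}, \eqref{edge} and Fact 3, the hypotheses of Lemma 4 hold for $P$. So $P$ has radius $R$, and the vectors $q_x$, for vertices $x$ of $P$, are distinct and of length $R$.

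Since $q_x$ depends only on $g(x)$, the map $g$ is injective on the vertices of $P$. By \eqref{norm} and Lemma 3, it sends them to vertices of $P_0$. By the choice of $P_0$, every vertex of $P_0$ is attained.
\end{proof}

{\bf 5.} Put $Z=Z(f)$ and let ${\mathcal J}$ be the image of $f$. Take any $c\in Z$. By Lemma 1 and Proposition 1, $\rho_cf$ is surjective. The only point retracted to $W_K$ is $[c]$, so $[c]=f(x_0)$ for some $x_0$. The map $\rho_cf$ preserves distances from $x_0$. It therefore takes each ball centred at $x_0$ onto the ball of the same radius centred at $W_K$. These finite balls have the same cardinality, so $\rho_cf$ is bijective. We have proved that
\begin{equation}\label{bij}
[c]\in{\mathcal J}\ \mbox{ and }\ \rho_c:{\mathcal J}\to\G_J(W)\mbox{ is bijective}\qquad\mbox{for every }c\in Z .
\end{equation}

By (P2), no connected component of the Coxeter diagram is spherical, and hence every component meets $J$. Let $t\in S$, and let $t=t_0,t_1,\dots,t_k$ be a shortest path in the diagram from $t$ to $J$. The root $t_k\cdots t_1\alpha_t$ involves $\alpha_{t_k}$, so the corresponding conjugate of $t$ is not in $W_K$. Thus no generator lies in all conjugates of $W_K$.

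\begin{lemma}
Let $c,e_1,e_2\in Z$ belong to a residue of non-empty type $T$, and suppose that $\delta(c,e_1)=\delta(c,e_2)$. Then $\delta(e_1,e_2)\in W_I$ for a proper subset $I$ of $T$.
\end{lemma}

\begin{proof}
Choose $w$ such that $W_T\not\subset wW_Kw^{-1}$. We may assume that $w$ is the shortest element of $W_TwW_K$. Then $W_T\cap wW_Kw^{-1}=W_I$ with $I\ne T$.

A panel meeting $Z$ contains at least two chambers of $Z$. Following a reduced word for $w$ inside $Z$, we find $e_i'\in Z$ with $\delta(e_i,e_i')=w$. Fact 2(1) gives
$$\delta(c,e_1')=\delta(c,e_1)w=\delta(c,e_2'),\qquad\delta(e_1,e_2')=\delta(e_1,e_2)w .$$
By the first equation and \eqref{bij}, we have $[e_1']=[e_2']$. The second now shows that $\delta(e_1,e_2)w\in wW_K$, and so $\delta(e_1,e_2)\in W_I$.
\end{proof}

For $|T|=1$, Lemma 5 says that no panel contains three chambers of $Z$. Hence each $e\in Z$ has a unique $s$-neighbour $e\cdot s$ in $Z$, for every $s\in S$.

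Let $T=\{s,t\}$, where $st$ has finite order $m\ge2$. Let $e_1,e_2$ be the ends of the two alternating galleries of length $m$ in $Z$ which start at $c$. Their Weyl distances from $c$ coincide, so by Lemma 5 they are equal or adjacent. Suppose, for example, that $e_2=e_1\cdot s$. One of the two galleries ends with an $s$-step, and its last two chambers must be $e_1$ and $e_2$. This is impossible, because both are at gallery distance $m$ from $c$. Therefore $e_1=e_2$.

So the braid relations hold, $W$ acts on $Z$ on the right, and $w\mapsto c\cdot w$ is an isometry of $W$ to $\Delta$. By \eqref{bij}, the corresponding apartment of $\G_J(\Delta)$ is contained in ${\mathcal J}$. The map $\rho_c$ is surjective on this apartment and injective on ${\mathcal J}$. Hence the two sets coincide. \qed

\section{Remote points in infinite Coxeter groups}

From now on, $(W,S)$ is an arbitrary infinite irreducible Coxeter system, and $K$ need not be spherical.

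A pair of points $x,y$ is called {\it regular} if $\proj_xy$ is a single chamber; we denote this chamber by $\pi(x,y)$. By Fact 2, regularity is symmetric and depends only on $\delta(x,y)$. In the thin building, a reflection {\it cuts} the point $x=wW_K$ if it belongs to $W_x=wW_Kw^{-1}$. Two chambers have the same projection on $x$ unless they are separated by the wall of a reflection cutting $x$.

\begin{prop}
There is a sequence $(y_m)$ in $\G_J(W)$ such that:
\begin{enumerate}
\item[(a)] every reflection cuts only finitely many $y_m$;
\item[(b)] for every point $x$ and all sufficiently large $m$, the pair $x,y_m$ is regular and $\pi(x,y_m)$ does not depend on $m$.
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in W$, call a root, and also its reflection, {\it periodic} if the root is fixed by a positive power of $g$. We choose $g$ so that no positive power of $g$ lies in a proper parabolic subgroup and only finitely many roots are periodic.

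If $W$ is affine, we take a translation which is not parallel to any wall. Otherwise we take a Coxeter element. No positive power of it lies in a proper parabolic subgroup, and each such power generates a subgroup of finite index in its centralizer; see \cite{Krammer} and \cite[Theorem 3.1, Corollary 2.5, Theorem 2.6]{Paris}. As $V$ is finite-dimensional, one power $g^N$ fixes all periodic roots. The periodic reflections centralize $g^N$, and each coset of $\langle g^N\rangle$ in the centralizer contains at most one element of finite order. So there are finitely many of them. Replacing $g$ by $g^N$, we assume that $g$ fixes every periodic root.

We claim the following.
\begin{quote}
$(*)$ If $r$ is a non-periodic reflection and $x$ is a point, then $g^mrg^{-m}$ cuts $x$ for only finitely many $m\in{\mathbb Z}$.
\end{quote}
Let $\alpha$ be the root of $r$ and let $x=wW_K$. Denote by $\phi(v)$ the sum of the coefficients of the $\alpha_s$, $s\in J$, in $w^{-1}v$. A reflection cuts $x$ exactly when $\phi$ vanishes on its root. Suppose that the linear recurrence sequence $\phi(g^m\alpha)$ has infinitely many zeros. By the Skolem--Mahler--Lech theorem \cite{Lech} and the invertibility of $g$, it vanishes on a progression $m_0+M{\mathbb Z}$ with $M>0$.

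The smallest parabolic subgroup containing the corresponding reflections is infinite, lies in $W_x$ and is normalized by $g^M$. The product of its infinite irreducible components is also normalized by $g^M$. This product is conjugate to $W_L$ for a non-empty proper subset $L$ of $S$. By a theorem of Deodhar (see \cite[Lemma 2.1]{CM}), the normalizer of $W_L$ is $W_{L\cup L^\perp}$, where $L^\perp$ is the set of generators outside $L$ commuting with $L$. Since $W$ is irreducible, this is a proper parabolic subgroup. This contradicts the choice of $g$ and proves $(*)$.

Next we find a point $y$ which is cut by no periodic reflection. Every reflection has an infinite conjugacy class \cite[Proposition 4.3]{Paris}. Neumann's separation lemma \cite{Neumann} says that, if all orbits of a group are infinite, then every finite set is disjoint from one of its translates. So there is $h\in W$ such that $h^{-1}rh$ is non-periodic for all periodic reflections $r$. By $(*)$, we can take $y=hg^mx$ for any point $x$ and large $m$.

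Put $y_m=g^my$. Property (a) follows from $(*)$ for non-periodic reflections, and from the choice of $y$ for periodic ones.

Take a chamber $e\in y$. Since $g$ fixes the periodic roots, a minimal gallery from $e$ to $ge$ crosses only non-periodic walls. By $(*)$, for large $m$ its $g^m$-translate crosses no wall of a reflection cutting $x$. Hence $\proj_x(g^me)$ is eventually a constant chamber $c$. If the residue $\proj_xy_m$ is larger than $\{c\}$, then one of the finitely many reflections $ctc^{-1}$, $t\in K$, cuts $y_m$. By (a), this fails for large $m$, and (b) follows.
\end{proof}

We say that a point $y$ is {\it remote} from a set of points $\Omega$ if all pairs $y,z$ with $z\in\Omega$ are regular and $\pi(y,z)$ does not depend on $z$.

\begin{cor}
Let $\Omega\subset\G_J(W)$ be finite, $x\in\Omega$ and $c\in x$. There is a point $y$ remote from $\Omega$ such that $\pi(x,y)=c$.
\end{cor}

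\begin{proof}
Translating the sequence $(y_m)$ by an element of $W_x$, we may assume that $\pi(x,y_m)=c$ for large $m$. Choose a chamber in each point of $\Omega$. Only finitely many walls separate two of these chambers, and for large $m$ none of their reflections cuts $y_m$. So all these chambers have the same projection on $y_m$. By (b), $y=y_m$ is as required for large $m$.
\end{proof}

\section{Embeddings preserving the Weyl distance}

\begin{theorem}
Let $\Delta$ be a building of irreducible non-spherical type and let $J$ be any non-empty subset of $S$. Every map $f:\G_J(W)\to\G_J(\Delta)$ preserving the Weyl distance is induced by an isometry $W\to\Delta$. Thus the apartments of $\G_J(\Delta)$ are precisely the images of such maps.
\end{theorem}

The map $f$ preserves adjacency and regularity. We first construct retractions which invert it on finite sets.

\begin{lemma}
Let $\Omega$ be a finite connected subset of $\Gamma_J(W)$. Let $y$ be remote from $\Omega$, and let $e$ be the common value of $\pi(y,z)$, $z\in\Omega$. Then $e'=\pi(f(y),f(z))$ does not depend on $z\in\Omega$. The map $\rho:\Delta\to W$ given by $\rho(b)=e\,\delta(e',b)$ satisfies
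$$\rho(f(z))=z,\qquad\rho\bigl(\proj_{f(x)}f(z)\bigr)\subset\proj_xz\qquad\mbox{for all }x,z\in\Omega .$$
\end{lemma}

\begin{proof}
For $z\in\Omega$, let $w_z$ be the shortest element of $\delta(y,z)$. Then $z=ew_zW_K$. In particular, distinct points of $\Omega$ have distinct Weyl distances from $y$.

Let $z,z'\in\Omega$ be adjacent. Take $b\in f(z)$ and $b'\in f(z')$ with $\delta(b,b')=s\in S$. Put $e'=\proj_{f(y)}b$, so that $v=\delta(e',b)$ is $K$-reduced. The element $\delta(e',b')$ is $v$ or $vs$, and it does not belong to $W_Kv$, because $\delta(y,z)\ne\delta(y,z')$. So it equals $vs$, which is $K$-reduced by Fact 2(3). Hence $e'=\proj_{f(y)}b'$. The first assertion follows by connectedness.

We now have $\delta(e',f(z))=w_zW_K$, that is, $\rho(f(z))=z$. Finally, the gallery distance between $f(x)$ and $f(z)$ equals that between $x$ and $z$, and $\rho$ does not increase the gallery distance. So $\rho$ takes the chambers of $f(x)$ nearest to $f(z)$ to chambers of $x$ nearest to $z$.
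\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $c\in W$ and $x=[c]$. Call a point $z$ a {\it witness} for $c$ if the pair $x,z$ is regular and $\pi(x,z)=c$. Witnesses exist by Corollary 2. We set
$$F(c)=\pi(f(x),f(z))\in f(x)$$
and show that this does not depend on the witness $z$.

Take any finite connected set $\Omega$ containing $x$ and $z$. Choose $y$ remote from $\Omega$ with $\pi(x,y)=c$, and let $e'$ and $\rho$ be as in Lemma 6. The chamber $p=\pi(f(x),f(y))$ is the projection of $e'$ on $f(x)$, and $\rho(p)=c$. By Fact 2(1),
$$\rho(b)=c\,\delta(p,b)\qquad\mbox{for all }b\in f(x).$$
So $p$ is the only chamber of $f(x)$ which $\rho$ sends to $c$. By Lemma 6, we get $\pi(f(x),f(z))=p$. As $\Omega$ can contain any two witnesses, $F(c)$ is well defined and equal to $p$.

We can also include in $\Omega$ the point $[c_1]$ and a witness for any given chamber $c_1$. Thus for every ordered pair of chambers $(c,c_1)$ there is a map $\rho$ as in Lemma 6, with $[c],[c_1]\in\Omega$, such that
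\begin{equation}\label{local}
\rho(F(c_1))=c_1,\qquad\rho(b)=c\,\delta(F(c),b)\quad\mbox{for all }b\in f([c]).
\end{equation}

It remains to verify that $\delta(F(c),F(cs))=s$ for all $s\in S$. If $s\in K$, this is \eqref{local} for the pair $(c,cs)$ and $b=F(cs)$.

Let $s\in J$. Put $x=[c]$, $x'=[cs]$ and $I=K\cap sKs$. Then $\proj_xx'=cW_I$, and $Q=\proj_{f(x)}f(x')$ is a residue of type $I$. Take $b\in Q$, and let $\rho$ correspond to the pair $(c,cs)$. Lemma 6 gives $\rho(b)\in cW_I$, so $\delta(F(c),b)\in W_I$ by \eqref{local}. Hence $F(c)\in Q$, and there is $b'\in f(x')$ with $\delta(F(c),b')=s$.

Now let $\rho'$ correspond to the pair $(cs,c)$. Since $\rho'(F(c))=c$, the chamber $\rho'(b')$ is $c$ or $cs$. It lies in $x'$, so it is $cs$. By \eqref{local} applied to $\rho'$, we obtain $b'=F(cs)$.

Therefore $F$ is an isometry. It induces $f$, since $F(c)\in f([c])$ for every $c$.
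\end{proof}

Neither hypothesis of Theorem 4 can simply be dropped. The embeddings in \cite{P1} are counterexamples for finite $W$, and Example 3 is a counterexample for maps preserving only the graph distance.

\end{document}
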